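\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QCohL}{\operatorname{QCoh}^{\mathrm{LSym}}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
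\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ind}{Ind}

\title{Tannakian recognition in derived algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $\Theta$-categories of quasi-coherent sheaves on derived geometric stacks with the resolution property. The characterization holds over $\ZZ$ and does not assume that a fiber functor exists. We also prove a version for higher stacks, and extend Deligne's criterion for the existence of fiber functors to $\Theta$-categories in every characteristic. The key step is that, under mild compatibility conditions, a dualizable object is locally free as soon as it and its dual have finite derived exterior algebras.
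\end{abstract}

\maketitle

\section{Introduction}

This paper determines which $\Theta$-categories come from derived geometric stacks with enough vector bundles, in arbitrary characteristic.

\subsection{Background}

Tannaka duality has two halves. \emph{Reconstruction} recovers a stack from its category of sheaves, and \emph{recognition} decides which categories arise from stacks. Saavedra Rivano's approach to recognition starts from a fiber functor \cite{Saa72}, which amounts to an atlas of the stack. Deligne showed that in characteristic zero the fiber functor can be constructed: a symmetric tensor category is Tannakian if and only if each object has a vanishing exterior power \cite[\S 7]{Del90}. Still in characteristic zero, this criterion was extended to classical stacks with the resolution property by Sch\"appi \cite{Sch13,Sch15}, to higher gerbes by Lurie \cite[\S 5]{DAG8}, and to derived quotient stacks by Iwanari \cite{Iwa18}.

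Deligne's argument divides by $m!$, and his criterion is false in characteristic $p$. For abelian tensor categories over a field, Coulembier obtained a criterion by adding conditions on Frobenius twists \cite{Cou20}. Sch\"appi has a characteristic-free criterion for classical stacks, phrased in terms of objects already known to be locally free \cite{Sch15}.

Derived geometry outside characteristic zero has a further difficulty: derived symmetric powers cannot be recovered from the tensor product. The $\Theta$-categories of Nuiten and To\"en \cite{NT25} supply them as extra structure. Mundinger and Sahai proved reconstruction theorems for the $\Theta$-category $\QCohL(X)$ of a derived stack $X$, and set the problem of recognition aside \cite[\S 1.3]{MS26}. Recognition theorems for higher gerbes appear in \cite{NT25} and, for a refined notion of $\Theta$-category, in recent work of Nuiten, To\"en and Vezzosi \cite{NTV26}. In both, the existence of a fiber functor is a hypothesis; see \cite[Definition 6.1]{NTV26}. We supply the counterpart of Deligne's theorem.

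\subsection{Results}

All $\Theta$-categories will be $\ZZ$-linear. The free algebra on an object $E$ of such a category splits as $\Sym E=\bigoplus_{m\geq 0}\Sym^mE$, and we set $\Lambda^mE=\Sym^m(E[1])[-m]$.

Suppose that $\CC$ is a $\Theta$-category with a $t$-structure (Definition \ref{def:t}). We call a dualizable object $V$ a \emph{vector bundle} if the following hold for both $E=V$ and $E=V^\vee$:
\begin{enumerate}[({V}1)]
\item $E\to \Sym^1E$ is an equivalence, and every $\Sym^mE$ is dualizable and flat;
\item every multiplication map $E^{\otimes m}\to \Sym^mE$ is surjective on $H^0$;
\item $\Lambda^mE=0$ for $m\gg 0$.
\end{enumerate}
The first two conditions ask that the $\Theta$-structure be compatible with the $t$-structure. For the usual symmetric powers in characteristic zero, they hold for every flat dualizable object. The third is the finiteness condition. It says that Hilbert's syzygy theorem holds for the augmentation of $\Sym E$.

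Write $\Fib(\CC)$ for the stack sending an animated ring $R$ to the space of right $t$-exact $\Theta$-functors $\CC\to\Mod_R$.

\begin{theoremalpha}[Theorem \ref{thm:geometric} and Corollary \ref{cor:duality}]\label{main:geometric}
Let $\CC$ be a $\Theta$-category with a complete $t$-structure. There is a $t$-exact equivalence $\CC\simeq\QCohL(X)$, for a derived geometric stack $X$ with the resolution property, if and only if:
\begin{enumerate}[(a)]
\item $\Sym$ preserves connective objects;
\item $\Hom(\one,-)$ commutes with filtered colimits in $\CC^\heartsuit$;
\item $\Hom(\one,I[j])=0$ for all $j>0$ and all injective objects $I$ of $\CC^\heartsuit$;
\item the objects $H^0(V)$, for $V$ a vector bundle, generate $\CC^\heartsuit$.
\end{enumerate}
The functors $\QCohL$ and $\Fib$ are inverse anti-equivalences between such stacks and such $\Theta$-categories, with right $t$-exact $\Theta$-functors as morphisms.
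\end{theoremalpha}

Conditions (b), (c) and (d) reflect quasi-compactness, affineness of the diagonal, and the resolution property. There is no Noetherian hypothesis, and the structure sheaf may be unbounded.

For compactly generated categories we can dispense with (c), at the cost of allowing higher stacks. If $R$ is a possibly nonconnective derived ring, the functor $\Spec R=\Maps(R,-)$ on animated rings is a \emph{derived affine stack}; see \cite{Toe06,MM25}. An example is $B^n\mathbb{G}_a$.

\begin{theoremalpha}[Theorem \ref{thm:rigid}]\label{main:rigid}
Let $\CC$ be a $\Theta$-category with a $t$-structure. Suppose that $\one$ is compact and that $\CC^{\leq 0}$ is generated under colimits and extensions by vector bundles. Then $\Fib(\CC)$ is the quotient of a derived affine stack by a product of general linear groups, and the tautological $\Theta$-functor
\[ \CC\to\QCohL(\Fib(\CC)) \]
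exhibits its target as the left completion of $\CC$.
\end{theoremalpha}

Over a field this yields Deligne's criterion in every characteristic.

\begin{theoremalpha}[Theorem \ref{thm:deligne}]\label{main:deligne}
Let $k$ be a field and $\CC$ a compactly generated $\Theta$-category under $\Mod_k$. Suppose that the compact objects $\CC^\omega$ carry a bounded $t$-structure whose heart $\TT$ is a symmetric tensor category over $k$, and that $\Sym^m$ restricts to the usual symmetric power on $\TT$. The following are equivalent:
\begin{enumerate}
\item there is a $k$-linear $t$-exact $\Theta$-functor $\CC\to\Mod_K$ for some field $K\supset k$;
\item $\TT$ is Tannakian;
\item every $V\in\TT$ satisfies $\Lambda^mV=0$ for $m\gg 0$.
\end{enumerate}
When they hold, $\CC^\omega\simeq\Perf(\Fib(\CC))$.
\end{theoremalpha}

All three theorems rest on the following result. Its second statement is an analogue over $\ZZ$ of Iwanari's universal property of $B\GL_n$ \cite{Iwa18}.

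\begin{theoremalpha}[Theorem \ref{thm:local} and Corollary \ref{cor:BGL}]\label{main:local}
Let $\CC$ be a $\Theta$-category with a $t$-structure. Every vector bundle in $\CC$ becomes a summand of a finite free module over a faithfully flat derived algebra. If the $t$-structure is complete, then vector bundles of rank $n$ are classified by right $t$-exact $\Theta$-functors $\QCohL(B\GL_n)\to\CC$.
\end{theoremalpha}

Like Deligne, we split off one copy of $\one$ at a time, using the canonical element $q$ of $\Sym V\otimes\Sym V^\vee$. One must show that no power of $q$ annihilates a nonzero object. In characteristic zero this is a computation of dimensions. We argue instead that $q$ is primitive. If $m$ is minimal with $q^m=0$, then $\Sym V^\vee$ behaves like a free module over a truncated polynomial algebra in $q$. By the syzygy theorem, so does the augmentation module, which is absurd.

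\subsection{Summary of the paper}

Conventions and the definition of exterior powers are in \S\ref{sec:prelim}. In \S\ref{sec:covers} we set up descent. Theorem \ref{main:local} is proved in \S\ref{sec:vb}, Theorem \ref{main:geometric} in \S\ref{sec:geometric}, and Theorems \ref{main:rigid} and \ref{main:deligne} in \S\ref{sec:rigid}.

Our results have some limits. They say nothing about stacks with too few vector bundles. The left completion in Theorem \ref{main:rigid} cannot be omitted: for modules over $\mathbb{Q}[u^{\pm1}]$ with $u$ in degree $2$, the stack $\Fib$ is empty. Finally, we use the $\Theta$-categories of \cite{NT25,MS26} and make no comparison with the refinement in \cite{NTV26}.

\section{Preliminaries}\label{sec:prelim}

Categories are $\infty$-categories and indexing is cohomological. Stacks are fpqc sheaves on animated rings.\footnote{Size issues in sheaf theory are handled as usual, by a sufficiently large cutoff cardinal.} A stack $X$ is \emph{geometric} if it has affine diagonal and a faithfully flat cover by an affine scheme. It has the \emph{resolution property} if $\QCoh(X)^\heartsuit$ is generated by the sheaves $H^0(V)$ with $V$ locally free of finite rank.

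\subsection{$\Theta$-categories}

A $\Theta$-category is a presentably symmetric monoidal category $\CC$, together with a presentable category $\DAlg(\CC)$ of \emph{derived algebras} and a conservative functor $\DAlg(\CC)\to\CAlg(\CC)$ preserving limits and colimits \cite[Definition 1.5]{NT25}. We write $\Sym$ for the free derived algebra functor. The basic example is $\Mod_\ZZ$, whose derived algebras are the derived rings of \cite{Rak20}. The connective derived rings are the animated rings.

From now on, all $\Theta$-categories and $\Theta$-functors are taken under $\Mod_\ZZ$, and $\Gamma\colon\CC\to\Mod_\ZZ$ is the right adjoint of the structure functor. We use the following facts from \cite[\S 1]{NT25}; see also \cite[\S 3]{MS26}.

\begin{enumerate}[({T}1)]
\item A $\Theta$-functor $F$ is symmetric monoidal and has a right adjoint $F_*$. The adjunction lifts to derived algebras, so $F$ commutes with $\Sym$.
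\item Limits of $\Theta$-categories exist and are computed on underlying categories. A $\Theta$-functor is an equivalence if its underlying functor is.
\item For $A\in\DAlg(\CC)$, the category $\CC_A$ of $A$-modules is a $\Theta$-category with $\DAlg(\CC_A)=\DAlg(\CC)_{A/}$. Extensions of a $\Theta$-functor $F\colon\CC\to\DD$ to $\CC_A$ correspond to maps of derived algebras $F(A)\to\one$.
\item If $\one$ is a compact generator of $\CC$, then $\CC\simeq\Mod_{\Gamma(\one)}$ as $\Theta$-categories.
\end{enumerate}
An element $f\in H^0\Gamma(A)$ defines a map $\ZZ[t]\otimes\one=\Sym(\one)\to A$, and hence a derived algebra $A[1/f]=A\otimes_{\ZZ[t]}\ZZ[t^{\pm1}]$. Its underlying object is the colimit of $A$ along multiplication by $f$.

\begin{lemma}\label{lem:frames}
Let $E\in\CC$ be dualizable and $n\geq0$. There is a derived algebra $\Fr_n(E)$ such that, naturally in the $\Theta$-functor $F\colon\CC\to\DD$,
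\[ \Maps_{\DAlg(\DD)}(F(\Fr_n(E)),\one)\simeq\Isom_\DD(\one^{\oplus n},F(E)). \]
\end{lemma}
\begin{proof}
An equivalence is a map together with a left inverse and a right inverse. So the functor $A\mapsto\Isom_{\CC_A}(A^{\oplus n},A\otimes E)$ on $\DAlg(\CC)$ is a finite limit of functors $A\mapsto\Maps_\CC(\one,A\otimes E')$ with $E'$ dualizable. It is therefore accessible and preserves limits, and we let $\Fr_n(E)$ corepresent it. Given $F$, put $A=F_*\one$. The left side of the formula is $\Maps(\Fr_n(E),A)$. The formula follows because $\CC_A\to\DD$ is fully faithful on modules induced from dualizable objects.
\end{proof}

\subsection{$t$-structures}

\begin{definition}\label{def:t}
A \emph{$t$-structure} on a $\Theta$-category $\CC$ is an accessible, right complete $t$-structure such that $\CC^{\geq0}$ is closed under filtered colimits, and $\CC^{\leq0}$ contains $\one$ and is closed under tensor products. It is \emph{complete} if it is also left complete.
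\end{definition}

The heart is then a Grothendieck abelian category. An object $E$ has \emph{Tor-amplitude $\geq-d$} if $E\otimes\CC^{\geq0}\subset\CC^{\geq-d}$. It suffices to test this on the heart. An object is \emph{flat} if it is connective and has Tor-amplitude $\geq0$. By adjunction, a dualizable object $E$ is flat exactly when $E$ and $E^\vee$ are connective.

For any derived algebra $A$, we give $\CC_A$ the $t$-structure whose connective part is generated under colimits and extensions by $A\otimes\CC^{\leq0}$. An $A$-module is then coconnective exactly when its underlying object is. A $\Theta$-functor out of $\CC_A$ is right $t$-exact exactly when its restriction to $\CC$ is. If $A$ is connective, the forgetful functor $\CC_A\to\CC$ is $t$-exact, and $\CC_A$ is complete whenever $\CC$ is.

\subsection{Symmetric and exterior powers}

Let $\Gr(\CC)$ be the category of $\ZZ$-graded objects. We call the grading \emph{weight}, and write $E(i)$ for $E$ placed in weight $i$. The unit of the graded algebra $\one[t^{\pm1}]$ splits, so descent along it is effective \cite[\S 3.3]{Mat16}. This gives
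\[ \Gr(\CC)\simeq\Tot\,\CC_{\OO(\mathbb{G}_m^\bullet)\otimes\one}. \]
By (T2), $\Gr(\CC)$ is a $\Theta$-category, functorially in $\CC$, and the direct sum $\Gr(\CC)\to\CC$ is a $\Theta$-functor.

\begin{definition}
For $E\in\CC$, let $\Sym^mE$ be the weight $m$ part of $\Sym(E(1))$, and let $\Lambda^mE=\Sym^m(E[1])[-m]$.
\end{definition}

These operations commute with $\Theta$-functors. The $\mathbb{G}_m$-action on $\Sym E$ comes from multiplication by $t$ on $E\otimes\ZZ[t^{\pm1}]$, which is defined over $\ZZ[t]$ and vanishes at $t=0$. Hence $\Sym^mE=0$ for $m<0$, and $\Sym^0E=\one$.

Since $\Sym$ carries direct sums to tensor products, $\Sym E$ is a commutative Hopf algebra in the homotopy category of $\Gr(\CC)$, in which $E$ is primitive. Since $\Sym$ preserves pushouts,
\[ \one\otimes_{\Sym E}\one\simeq\Sym(E[1])=\bigoplus_m\Lambda^mE\,[m]. \]
On finite projective modules over an animated ring, $\Lambda^m$ is the usual exterior power, by d\'ecalage \cite[I.4.3.2]{Ill71}.

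The next lemma plays the role of minimal free resolutions.

\begin{lemma}\label{lem:filtration}
Let $S=\Sym(E(1))$, let $N$ be a graded $S$-module in weights $\geq0$, and put $\overline N=\one\otimes_SN$. There is a sequence of graded $S$-modules $0=F_{-1}\to F_0\to F_1\to\cdots\to N$ such that $F_i/F_{i-1}\simeq S\otimes\overline N_i(i)$ and $F_i\to N$ is an equivalence in weights $\leq i$.
\end{lemma}
\begin{proof}
If a module $N'$ lives in weights $\geq i$, then $S_{>0}\otimes_SN'$ lives in weights $>i$. So $N'\to\overline{N'}$ is an equivalence in weights $\leq i$. Put $N^{(0)}=N$, and let $N^{(i+1)}$ be the cofiber of $S\otimes N^{(i)}_i(i)\to N^{(i)}$. By induction, $N^{(i)}$ lives in weights $\geq i$, and $\overline N\to\overline{N^{(i)}}$ is the projection onto weights $\geq i$. Take $F_i$ to be the fiber of $N\to N^{(i+1)}$.
\end{proof}

Taking $N=\one$ gives a form of the Koszul complex.

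\begin{corollary}\label{cor:koszul}
For $m>0$, the zero object has a finite filtration with graded pieces $\Sym^{m-i}E\otimes\Lambda^iE\,[i]$, for $0\leq i\leq m$. In particular $\Lambda^1E\simeq\Sym^1E$, and each $\Lambda^mE$ lies in the stable subcategory generated by tensor products of the objects $\Sym^jE$. \qed
\end{corollary}

\section{Covers and fiber functors}\label{sec:covers}

In this section and the next, $\CC$ is a $\Theta$-category with a $t$-structure. We reduce recognition to the construction of suitable algebras in $\CC$. For higher stacks these algebras cannot be connective. The use of such nonconnective covers comes from the theory of affine stacks \cite{Toe06,DAG8,MM25}.

\subsection{Covers}

\begin{definition}
A derived algebra $A$ in $\CC$ is a \emph{cover} if $F(A/\one)$ has Tor-amplitude $\geq0$ for every right $t$-exact $\Theta$-functor $F\colon\CC\to\DD$. A map $A\to A'$ is a cover if $A'$ is a cover in $\CC_A$.
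\end{definition}

A connective cover $A$ is faithfully flat, in the sense that $A$ and $A/\one$ are flat.

\begin{lemma}\label{lem:covers}
Covers are stable under right $t$-exact $\Theta$-functors, base change, composition, filtered colimits and small tensor products. If $A$ is a cover, then $A\otimes-\colon\CC\to\CC_A$ is $t$-exact, and it is conservative on bounded below objects.
\end{lemma}
\begin{proof}
Stability under functors, and hence under base change, holds by definition. Stability under filtered colimits follows from Definition \ref{def:t}. Let $\one\to A\to A'$ be covers and let $M\in\DD^{\geq0}$. Then $F(A)\otimes M$ is coconnective, and hence so is
\[ F(A'/A)\otimes M\simeq F(A'/A)\otimes_{F(A)}(F(A)\otimes M). \]
Since $A'/\one$ is an extension of $A'/A$ by $A/\one$, the composite is a cover. Tensor products are built from these operations. Finally, for $M\in\CC^{\geq0}$ the map $M\to A\otimes M$ has coconnective cofiber. So $A\otimes M$ is coconnective and the map is injective on $H^0$. This proves the last statement.
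\end{proof}

\begin{lemma}\label{lem:killing}
Every derived ring $R$ admits a cover $R\to B$ with $B$ an animated ring.
\end{lemma}
\begin{proof}
For $i\geq1$ let $S=\Sym(\ZZ[-i])$. By Lemma \ref{lem:filtration}, the cofiber of $S\to\ZZ$ has an exhaustive filtration with graded pieces $S\otimes\Sym^m(\ZZ[1-i])$, $m\geq1$. One computes $\Sym^m(\ZZ[1-i])$ by applying $\Sym^m$ levelwise to a cosimplicial free abelian group. It is therefore a bounded complex of free abelian groups in degrees $\geq0$. It follows that $S\to\ZZ$ is a cover.

A class in $H^i(R)$ defines a map $S\to R$, and it dies in the cover $R\otimes_S\ZZ$. Form the tensor product of these covers over all classes of positive degree. Iterating countably many times and taking the colimit gives $B$.
\end{proof}

\subsection{Descent}

\begin{proposition}\label{prop:descent}
Let $A$ be a cover and $A^\bullet=A^{\otimes(\bullet+1)}$. The functor $\CC\to\Tot\CC_{A^\bullet}$ is an equivalence on coconnective objects. It is an equivalence if $\CC$ is complete and $A$ is connective.
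\end{proposition}
\begin{proof}
The coface maps are covers, so the target has a levelwise $t$-structure and the functor is $t$-exact. Its right adjoint is totalization. For a cosimplicial object of $\CC^{\geq0}$, the fiber of $\Tot\to\Tot_k$ lies in $\CC^{>k}$. By right completeness, $A\otimes-$ commutes with such totalizations.

For $M\in\CC^{\geq0}$, the augmented cosimplicial object $M\to A^\bullet\otimes M$ splits after tensoring with $A$. So the unit is an equivalence, by Lemma \ref{lem:covers}. For a coconnective cartesian module $M^\bullet$ we have $A\otimes\Tot M^\bullet\simeq\Tot M^{\bullet+1}\simeq M^0$, so the counit is an equivalence. In the last case both categories are left complete, and the claim follows.
\end{proof}

Modules and their connectivity satisfy flat hyperdescent \cite[\S D.6.3]{SAG}. By (T2), the functor $\Fib(\CC)$ of the introduction is therefore an fpqc sheaf. By construction, maps $Y\to\Fib(\CC)$ are right $t$-exact $\Theta$-functors $\CC\to\QCohL(Y)$. In particular there is a tautological functor
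\[ \varepsilon\colon\CC\to\QCohL(\Fib(\CC)). \]
By (T3), $\Fib(\Mod_R)=\Spec R$ for every derived ring $R$. Likewise, the base change of $\Fib(\CC_A)\to\Fib(\CC)$ along a point $F\colon\CC\to\Mod_R$ is $\Spec F(A)$.

\begin{lemma}\label{lem:epi}
If $A$ is a cover, then $\Fib(\CC_A)\to\Fib(\CC)$ is an epimorphism of fpqc sheaves. If $A$ is also connective, this map is affine and faithfully flat.
\end{lemma}
\begin{proof}
For $F\in\Fib(\CC)(R)$, the map $R\to F(A)$ is a cover. This proves the second statement. For the first, Lemma \ref{lem:killing} gives a cover $F(A)\to B$ with $B$ connective, and then $R\to B$ is faithfully flat.
\end{proof}

Call $A\in\DAlg(\CC)$ \emph{affine} if there is a $t$-exact equivalence of $\Theta$-categories $\CC_A\simeq\Mod_B$ with $B$ an animated ring. A \emph{hypercover} is a semi-cosimplicial derived algebra $A^\bullet$ all of whose latching maps are covers. The \v{C}ech nerve of a cover is an example.

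\begin{proposition}\label{prop:criterion}
Suppose that $\CC$ has a hypercover $A^\bullet$ with affine terms. Then $\varepsilon$ is $t$-exact and exhibits $\QCoh(\Fib(\CC))$ as the left completion of $\CC$.
\end{proposition}
\begin{proof}
Write $\CC_{A^k}\simeq\Mod_{B^k}$. The functor $A\mapsto\Fib(\CC_A)$ takes colimits to limits over $\Fib(\CC)$. By Lemma \ref{lem:epi}, $\Spec B^\bullet\to\Fib(\CC)$ is thus an fpqc hypercover. So $\varepsilon$ is identified with the natural functor $\CC\to\lim\CC_{A^\bullet}$. The cofaces of a hypercover are composites of base changes of latching maps, so they are covers. Hence the limit has a levelwise $t$-structure, which is left and right complete, and $\varepsilon$ is $t$-exact. This $t$-structure is the standard one, since connectivity is fpqc-local.

It remains to show that $\varepsilon$ is an equivalence on objects in degrees $[-n,0]$. Consider the functor $A\mapsto\CC_A^{[-n,0]}$, with transition functors given by base change followed by truncation. By Lemma \ref{lem:covers} and Proposition \ref{prop:descent}, it is a sheaf for the topology generated by covers. It takes values in $(n+1,1)$-categories. Truncated sheaves are hypercomplete, so they satisfy descent for hypercovers (\cite[\S 6.5]{HTT}, \cite[\S A.5]{SAG}). This gives the claim.
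\end{proof}

\section{Vector bundles in $\Theta$-categories}\label{sec:vb}

\subsection{The rank of a vector bundle}

\begin{definition}
A \emph{vector bundle} in $\CC$ is a dualizable object $V$ such that $V$ and $V^\vee$ satisfy conditions (V1)--(V3) of the introduction. It has \emph{rank $n$} if $\Lambda^nV$ is invertible and $\Lambda^mV=0$ for $m>n$.
\end{definition}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item Right $t$-exact $\Theta$-functors preserve vector bundles and their ranks.
\item If $X$ is a geometric stack, the vector bundles in $\QCohL(X)$ are the locally free sheaves of finite rank, and rank has its usual meaning.
\item A vector bundle of rank $0$ is zero. If $\one\oplus W$ is a vector bundle of rank $n\geq1$, then $W$ is a vector bundle of rank $n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Flatness of a dualizable object is connectivity of it and of its dual, and (V2) is connectivity of a fiber. This proves (1), and shows that the conditions in (2) may be checked on an affine atlas. There, flat dualizable modules are finite projective, and finite projective modules satisfy (V1)--(V3).

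The first claim of (3) holds since $\Lambda^1V\simeq V$. For the second, note that (V1)--(V3) pass to retracts. Since $\Sym(\one[1])\simeq\one\oplus\one[1]$, we have $\Lambda^m(\one\oplus W)\simeq\Lambda^mW\oplus\Lambda^{m-1}W$. So $\Lambda^mW=0$ for $m\geq n$, and $\Lambda^{n-1}W$ is invertible.
\end{proof}

We use the following form of the theory of integrals \cite{BKLT00}. Let $H$ be a commutative Hopf algebra in a rigid symmetric monoidal $1$-category in which idempotents split. Then $H^\vee\cong H\otimes\ell$ for an invertible object $\ell$.

\begin{lemma}\label{lem:rank}
Let $V$ be a vector bundle. There are orthogonal idempotents $e_0,\dots,e_N\in H^0\Gamma(\one)$ with sum $1$ such that $V$ has rank $n$ over $\one[1/e_n]$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:koszul}, (V1) and (V3), the graded Hopf algebra $H=\Sym(V[1])$ is dualizable in $\Gr(\CC)$. Apply the result just quoted in the homotopy category of dualizable objects of $\Gr(\CC)$. Idempotents split there because $\Gr(\CC)$ is stable and has countable sums.

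The resulting object $\ell$ is a summand of $H^\vee$, so it lives in weights $[-N,0]$ for some $N$. The weight zero part of $\one\simeq\ell\otimes\ell^\vee$ is a decomposition $\one\simeq\bigoplus_n\ell_{-n}\otimes(\ell_{-n})^\vee$. Let $e_n$ be the corresponding idempotents. After inverting $e_n$, the object $\ell$ is concentrated in weight $-n$, and $(H_m)^\vee\simeq H_{n-m}\otimes\ell_{-n}$ for all $m$. So $H_m=0$ for $m>n$, and $H_n$ is invertible.
\end{proof}

\subsection{Powers of the canonical element}

Fix a vector bundle $V$. Put $S=\Sym V$ and $T=\Sym V^\vee$, and let
\[ q\colon\one\to V\otimes V^\vee=S_1\otimes T_1 \]
be the coevaluation, viewed as an element of $H^0\Gamma(S\otimes T)$. Our aim is to show that no power of $q$ has a kernel on the heart. We begin by rewriting (V3) as a finite resolution. A graded object is called flat if it is flat in each weight.

\begin{lemma}\label{lem:syzygy}
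There are graded $T$-modules $K_0=\one,K_1,\dots,K_r$ in weights $\geq0$, with flat underlying objects, and cofiber sequences of $T$-modules
\[ K_{i+1}\to T\otimes K_i\to K_i, \]
such that $\overline{K_r}=\one\otimes_TK_r$ is flat. Here $T\otimes K_i$ is the free module on the underlying object of $K_i$.
\end{lemma}
\begin{proof}
Define $K_{i+1}$ as the fiber of the action map. That map is split in $\Gr(\CC)$, so $K_{i+1}$ is flat by induction. In particular every $\overline{K_i}$ is connective.

By Corollary \ref{cor:koszul}, and by (V1) and (V3) for $V^\vee$, the object $\overline{K_0}=\bigoplus\Lambda^mV^\vee[m]$ has Tor-amplitude $\geq-r$ for some $r\geq0$. The cofiber sequences $\overline{K_i}[-1]\to\overline{K_{i+1}}\to K_i$ then show that $\overline{K_i}$ has Tor-amplitude $\geq i-r$ for $i\leq r$.
\end{proof}

Forget the grading on $S$, and let $\mathcal{A}=\CC_S^\heartsuit$ be the abelian category of $S$-modules in the heart. Call $N\in\mathcal{A}$ \emph{nilpotent} if the action $N\otimes V^{\otimes k}\to N$ is zero for some $k$. Nilpotent modules form a Serre subcategory, which is stable under tensoring with flat objects of $\CC$. Let $\mathcal{B}$ be the quotient of $\mathcal{A}$ by this subcategory. Tensoring with a flat object is an exact endofunctor of $\mathcal{B}$.

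Let $N\in\mathcal{A}$, and let $K$ be a graded $T$-module whose underlying object is flat. Then $N\otimes K$ is a graded object of $\mathcal{A}$. Multiplication by $q$ is an endomorphism of it of weight one, natural in $N$ and $K$.

The next proof adapts the argument of Milnor and Moore \cite{MiMo65} that a connected Hopf algebra is free over a Hopf subalgebra.

\begin{lemma}\label{lem:key}
For every $N\in\mathcal{A}$ and $m\geq1$, the map $q^m\colon N\to N\otimes T_m$ is a monomorphism in $\mathcal{B}$.
\end{lemma}
\begin{proof}
For $m=1$ the map is adjoint to the action $N\otimes V\to N$, so $V$ acts by zero on its kernel.

Let $m\geq2$, and assume the lemma for all smaller exponents and all modules. Since $T_m$ is flat, we may replace $N$ by the kernel and assume that $q^m\colon N\to N\otimes T_m$ is zero. We must show that $N=0$ in $\mathcal{B}$. Now $q^m$ acts by zero on $N\otimes K$ for every $K$ as above, so there is a periodic complex
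\[ \Phi(K)=\bigl(\cdots\to N\otimes K\xrightarrow{\,q\,}N\otimes K\xrightarrow{q^{m-1}}N\otimes K\xrightarrow{\,q\,}\cdots\bigr). \]
We regard it as a complex of graded objects of $\mathcal{B}$.

\emph{We first show that $\Phi(T)$ is exact.} Put $P=N\otimes T$ and $Q=P/qP$. The comultiplication of $T$ induces a map
\[ \delta\colon P\to N\otimes T\otimes T=P\otimes T\to Q\otimes T. \]
Since $V^\vee$ is primitive, the comultiplication sends $q$ to the sum of the canonical elements for the two copies of $T$. The first of these acts by zero on $Q\otimes T$. Hence $\delta q=q\delta$, where the operator on the right is the one attached to the $S$-module $Q$ and the $T$-module $T$.

Let $\delta_i\colon P\to Q\otimes T_i$ be the components of $\delta$, so that $\delta_0$ is the projection. Then $\delta_iq^{i+1}=0$ and $\delta_iq^i=q^i\delta_0$. In other words, the map $q^i\colon Q\to Q\otimes T_i$ factors as
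\[ Q\twoheadrightarrow q^iP/q^{i+1}P\xrightarrow{\ \delta_i\ }Q\otimes T_i. \]
For $i<m$ the composite is a monomorphism in $\mathcal{B}$, by the inductive hypothesis applied to each weight of $Q$. So $q^i\colon P/qP\to q^iP/q^{i+1}P$ is an isomorphism in $\mathcal{B}$ for $0\leq i<m$.

As $q^mP=0$, the case $i=m-1$ says that $\ker(q^{m-1})=qP$. Moreover, $q$ maps $q^iP/q^{i+1}P$ isomorphically to $q^{i+1}P/q^{i+2}P$ for $i<m-1$. This gives $\ker(q)=q^{m-1}P$. Thus $\Phi(T)$ is exact.

\emph{We now pass from $T$ to $\one$.} The functor $\Phi$ takes cofiber sequences of $T$-modules with flat underlying objects to short exact sequences of complexes. If $E$ is a flat graded object in weights $\geq0$, then $\Phi(T\otimes E)=\Phi(T)\otimes E$ is exact, since only finite sums occur in each weight.

Apply Lemma \ref{lem:filtration} to the module $K_r$ of Lemma \ref{lem:syzygy}. The graded pieces are free on flat objects, so every $\Phi(F_i)$ is exact. Since $F_i$ agrees with $K_r$ in weights $\leq i$, the complex $\Phi(K_r)$ is exact. By descending induction, so is $\Phi(K_0)$. But $N\otimes K_0=N$ is concentrated in weight zero and $m\geq2$, so the differentials of $\Phi(K_0)$ vanish. Hence $N=0$ in $\mathcal{B}$.
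\end{proof}

\begin{proposition}\label{prop:powers}
Suppose that $V$ has rank $n\geq1$. For every $M\in\CC^\heartsuit$ and $m\geq1$, the map $q^m\colon M\to M\otimes S_m\otimes T_m$ is a monomorphism.
\end{proposition}
\begin{proof}
By flatness we may replace $M$ by the kernel and assume that the map is zero. Then $q^m\colon N\to N\otimes T_m$ is zero for $N=M\otimes S$, so $N$ is nilpotent by Lemma \ref{lem:key}. Thus $M\otimes V^{\otimes k}\to M\otimes S_k$ is zero for $k\gg0$. This map is surjective by (V2), so $M\otimes S_k=0$ for $k\gg0$.

Suppose that $M\neq0$, and let $a$ be maximal with $M\otimes S_a\neq0$. Tensor the filtration of Corollary \ref{cor:koszul} in weight $a+n$ with $M$. Its graded pieces are $M\otimes S_{a+n-i}\otimes\Lambda^iV[i]$. They vanish for $i<n$ by the choice of $a$, and for $i>n$ by the definition of rank. Hence $M\otimes S_a\otimes\Lambda^nV=0$. This contradicts the invertibility of $\Lambda^nV$.
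\end{proof}

\subsection{Local triviality}

With Proposition \ref{prop:powers} in hand, Deligne's induction \cite[\S 7]{Del90} goes through.

\begin{theorem}\label{thm:local}
Let $V$ be a vector bundle in $\CC$. There is a connective cover $A$ such that $A\otimes V$ is a summand of a finite free $A$-module. If $V$ has rank $n$, one can arrange that $A\otimes V\simeq A^{\oplus n}$.
\end{theorem}
\begin{proof}
Take idempotents $e_n$ as in Lemma \ref{lem:rank}. A product of covers of the algebras $\one[1/e_n]$ is a cover of $\one$, so it suffices to prove the second statement. We use induction on $n$, for all $\CC$ at once. The case $n=0$ is Lemma \ref{lem:basic}(3).

For $n\geq1$ let $J=(S\otimes T)[1/q]$. This derived algebra is a filtered colimit of flat objects, so it is flat. For $M\in\CC^\heartsuit$, the map $M\to M\otimes J$ is the filtered colimit of the maps $q^m\colon M\to M\otimes S\otimes T$. It is a monomorphism by Proposition \ref{prop:powers}. Hence $J/\one$ has Tor-amplitude $\geq0$. A right $t$-exact $\Theta$-functor $F$ takes $J$ to the same construction on $F(V)$, which is again a vector bundle of rank $n$. So $J$ is a connective cover.

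The maps $V^\vee\to J$ and $V\to J$ give $J$-linear maps $J\to J\otimes V\to J$ whose composite is the unit $q$. Thus $J\otimes V\simeq J\oplus W$. By Lemma \ref{lem:basic}, $W$ is a vector bundle of rank $n-1$ in $\CC_J$. Apply the inductive hypothesis to $W$ and compose the covers.
\end{proof}

\begin{corollary}\label{cor:BGL}
Suppose that $\CC$ is complete. Evaluation at the tautological bundle $E$ is an equivalence from the space of right $t$-exact $\Theta$-functors $\QCohL(B\GL_n)\to\CC$ to the space of vector bundles of rank $n$ in $\CC$.
\end{corollary}
\begin{proof}
Let $p\colon\Spec\ZZ\to B\GL_n$ be the atlas. The trivialization of $p^*E$ gives a map $\Fr_n(E)\to p_*\OO$. It is an equivalence, since pulling back along $p$ identifies both sides with $\OO(\GL_n)$. As $p$ is affine, modules over $p_*\OO$ form the $\Theta$-category $\Mod_\ZZ$ \cite[\S 4.1]{MS26}. By Lemma \ref{lem:frames} and (T3), the fiber of the evaluation map over $\one^{\oplus n}$ is therefore the space of $\Theta$-functors $\Mod_\ZZ\to\CC$ under $\Mod_\ZZ$. This space is contractible.

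For general $V$, choose $A$ as in Theorem \ref{thm:local}. By Proposition \ref{prop:descent}, the fiber over $V$ is the totalization of the corresponding fibers over the free modules $A^{\otimes(k+1)}\otimes V$. So it is contractible too.
\end{proof}

In characteristic zero it suffices to ask that $\Lambda^nV$ be invertible and that $\Lambda^{n+1}V$ vanish \cite{Iwa18}. In general, (V3) cannot be weakened in this way.

\begin{example}
Let $p\geq5$. The Verlinde category $\mathrm{Ver}_p$ is semisimple, and deriving the symmetric algebra as in \cite[\S 4.2]{Rak20} makes $D(\Ind\mathrm{Ver}_p)$ a $\Theta$-category. Let $V$ be the image of the standard representation of $\mathrm{SL}_2$. It is self-dual and satisfies (V1) and (V2). In weights below $p$, exterior powers are given by the usual idempotents, so $\Lambda^2V=\one$ and $\Lambda^3V=0$. However, $\Sym^{p-1}V=0$, so $V$ is not locally free. Accordingly $\Lambda^mV\neq0$ for infinitely many $m$, as one also sees from Etingof's periodic Koszul complex \cite[\S 5]{Eti18}.
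\end{example}

\section{Geometric stacks with the resolution property}\label{sec:geometric}

Trivializing all vector bundles does not yet produce an affine algebra, as the punctured plane shows. A further Zariski localization is needed. Throughout this section $\CC$ is complete, and $\OO=H^0(\one)$.

\subsection{Zariski covers}

\begin{lemma}\label{lem:O}
If $\Sym$ preserves connective objects, then $\OO$ is a derived algebra.
\end{lemma}
\begin{proof}
A localization lifts to algebras over a monad whenever the monad preserves its local equivalences \cite[\S 4.1]{Rak20}. We apply this to $H^0\colon\CC^{\leq0}\to\CC^\heartsuit$. It suffices to show that $H^0\Sym M\to H^0\Sym(H^0M)$ is an isomorphism for connective $M$.

The filtered object $M\xrightarrow{=}M\to H^0M$ has graded pieces $M$, $0$ and an object of $\CC^{\leq-2}$. By the Dold--Kan correspondence \cite[\S 1.2.4]{HA}, $H^0M$ is the realization of a simplicial connective object $N_\bullet$, and the map from the constant object $M$ to $N_\bullet$ is an equivalence in degrees $0$ and $1$. The claim follows because $\Sym$ commutes with realizations, and $H^0$ of a realization of connective objects depends only on those two degrees.
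\end{proof}

The ring $\End(\OO)=H^0\Gamma(\OO)$ acts naturally on every object of the heart. Its elements need not lift to $H^0\Gamma(\one)$, but they can still be inverted.

\begin{lemma}\label{lem:Lf}
Suppose that $\OO$ is a derived algebra, and let $f\in\End(\OO)$. There is a connective derived algebra $L_f$ with $\OO\otimes L_f\simeq\OO[1/f]$ as $\OO$-algebras.
\end{lemma}
\begin{proof}
Put $\OO^k=\OO^{\otimes(k+1)}$ and $L^k=\OO[1/f]^{\otimes(k+1)}$, and let $L_f=\Tot L^\bullet$. Since $H^0(\OO^k)=\OO$, the $k+1$ copies of $f$ act in the same way on the cohomology objects of $\OO^k$. Inverting one of them therefore inverts them all. So $L^\bullet$ is a cartesian $\OO^\bullet$-module.

The fiber of $\Tot_kL^\bullet\to\Tot_{k-1}L^\bullet$ is the $k$-fold desuspension of the total cofiber of the cube formed by the faces containing the vertex $0$. As $L^\bullet$ is cartesian, this fiber is
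\[ \OO[1/f]\otimes(\OO/\one)^{\otimes k}[-k]. \]
It lies in $\CC^{\leq-k}$ because $\OO/\one\in\CC^{\leq-2}$. By left completeness, $L_f$ is connective and the totalization commutes with $\OO\otimes-$. Hence $\OO\otimes L_f\simeq\Tot L^{\bullet+1}\simeq L^0$.
\end{proof}

Call $f_1,\dots,f_r\in\End(\OO)$ a \emph{covering family} if $(f_i)\colon\OO^{\oplus r}\to\OO$ is an epimorphism in the heart.

\begin{lemma}\label{lem:zariski}
In the situation of Lemma \ref{lem:Lf}, if $f_1,\dots,f_r$ is a covering family, then $\prod_iL_{f_i}$ is a connective cover.
\end{lemma}
\begin{proof}
Let $F\colon\CC\to\DD$ be right $t$-exact and $M\in\DD^\heartsuit$. Then $M$ is a module over $H^0F(\OO)=H^0(\one_\DD)$, hence over $F(\OO)$. So $F(L_f)\otimes M\simeq M[1/f]$. It suffices to show that $M\to\bigoplus_iM[1/f_i]$ is a monomorphism.

The kernel is the union of the subobjects $M_k=\bigcap_i\ker(f_i^k)$. Since $F(\OO)^{\oplus r}\to F(\OO)$ is surjective on $H^0$, we have $M_k=\sum_if_iM_k$. Iterating this equality $rk$ times gives $M_k=0$.
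\end{proof}

\subsection{The recognition theorem}

\begin{proposition}\label{prop:atlas}
If $\CC$ satisfies conditions (a)--(d) of Theorem \ref{main:geometric}, then it has a connective cover which is affine.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:O}, $\OO$ is a derived algebra. The dualizable objects of $\CC$ form a set up to equivalence, since $\CC$ is presentable. Let $A_0$ be the tensor product, over all vector bundles, of the covers given by Theorem \ref{thm:local}.

The category $\CC_{A_0}$ is complete, and $H^0(A_0)=\OO\otimes A_0$ is a derived algebra in it. It satisfies (b). It satisfies (c) because the forgetful functor on hearts has an exact left adjoint, and so preserves injectives. By (d), its heart is generated by $H^0(A_0)$. Replacing $\CC$ by $\CC_{A_0}$, we may thus assume that $\OO$ is a derived algebra which generates $\CC^\heartsuit$, and that (b) and (c) hold.

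Let $A$ be the tensor product, over all covering families, of the covers in Lemma \ref{lem:zariski}. We claim that
\[ H^j\Gamma(M)=0\qquad\text{for all }M\in\CC_A^\heartsuit\text{ and }j>0. \]
By (c), $H^j\Gamma(M)$ is the group $\Ext^j(\OO,M)$ computed in $\CC^\heartsuit$. A class $x$ in this group is killed by pullback along some epimorphism onto $\OO$. Since $\OO$ is a generator and (b) holds, we may take the epimorphism to be a covering family $(f_i)\colon\OO^{\oplus r}\to\OO$. Thus $f_ix=0$ for all $i$. But $M$ is a module over $\prod_iL_{f_i}$, so $M=\bigoplus_iM_i$ with $f_i$ invertible on $M_i$. Hence every component of $x$ vanishes, which proves the claim.

So $\Gamma\colon\CC_A\to\Mod_\ZZ$ preserves hearts. It is left t-exact by adjunction. It is right $t$-exact because $\Gamma(M)=\lim_n\Gamma(\tau^{\geq-n}M)$ by left completeness. Therefore $H^j\Gamma(M)=\Hom(\OO,H^jM)$ for all $M\in\CC_A$ and all $j$. This shows that $\Gamma$ is conservative, as $\OO$ is a generator, and that it preserves direct sums, by (b).

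Thus $A$ is a compact generator of $\CC_A$. By (T4), $\CC_A\simeq\Mod_{\Gamma(A)}$. Since $\Gamma$ is $t$-exact, this equivalence is $t$-exact and $\Gamma(A)$ is an animated ring.
\end{proof}

\begin{theorem}\label{thm:geometric}
For a $\Theta$-category $\CC$ with a complete $t$-structure, the following are equivalent:
\begin{enumerate}
\item $\CC$ satisfies conditions (a)--(d) of Theorem \ref{main:geometric};
\item $\Fib(\CC)$ is a geometric stack with the resolution property, and $\varepsilon$ is a $t$-exact equivalence;
\item there is a $t$-exact equivalence $\CC\simeq\QCohL(X)$ for a geometric stack $X$ with the resolution property.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $A$ be the cover of Proposition \ref{prop:atlas}, with $\CC_A\simeq\Mod_B$. Every connective derived $A$-algebra is affine. In particular the \v{C}ech nerve of $A$ is a hypercover with affine terms. By Proposition \ref{prop:criterion} and (T2), $\varepsilon$ is a $t$-exact equivalence of $\Theta$-categories.

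By Lemma \ref{lem:epi}, $\Spec B\to\Fib(\CC)$ is affine and faithfully flat. The diagonal of $\Fib(\CC)$ becomes a map of affine schemes after base change to $\Spec B\times\Spec B$, so it is affine by flat descent. The resolution property follows from (d) and Lemma \ref{lem:basic}(2). This proves (2), which implies (3).

Assume (3), and let $p\colon\Spec B\to X$ be faithfully flat. Condition (a) can be checked after applying $p^*$. Condition (b) holds because global sections are an equalizer of sections over the affine schemes $\Spec B$ and $\Spec B\times_X\Spec B$. An injective object $I$ is a summand of $p_*p^*I$, which has no higher cohomology. This gives (c). Finally, (d) follows from Lemma \ref{lem:basic}(2).
\end{proof}

We combine this with reconstruction. If $X$ is geometric, then $f\mapsto f^*$ identifies maps $Y\to X$ with the $\Theta$-functors $\QCohL(X)\to\QCohL(Y)$ that preserve connective objects and flat objects \cite[Theorem B]{MS26}.

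\begin{corollary}\label{cor:duality}
The functors $\QCohL$ and $\Fib$ are inverse anti-equivalences between geometric stacks with the resolution property and complete $\Theta$-categories satisfying (a)--(d), with right $t$-exact $\Theta$-functors as morphisms.
\end{corollary}
\begin{proof}
The standard $t$-structure of a geometric stack is complete, by flat descent. By Theorem \ref{thm:geometric}, the adjunction between $\QCohL$ and $\Fib$ restricts to these two categories, and $\varepsilon$ is an equivalence. It remains to treat the map $\eta\colon X\to X'=\Fib(\QCohL(X))$. Here $\eta^*$ is inverse to the $t$-exact equivalence $\varepsilon$, which preserves connective objects and flat objects. By reconstruction for $X$ and $X'$, we have $\varepsilon\simeq g^*$ for a map $g\colon X'\to X$, and $g$ is inverse to $\eta$.
\end{proof}

\section{Compactly generated $\Theta$-categories}\label{sec:rigid}

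\subsection{Quotients of derived affine stacks}

We now drop completeness and condition (c). Higher cohomology will be killed by the nonconnective covers of Lemma \ref{lem:killing}. The case where the unit alone generates concerns derived affine stacks; compare \cite{MM25}.

\begin{theorem}\label{thm:rigid}
Let $\CC$ be a $\Theta$-category with a $t$-structure. Suppose that $\one$ is compact, and that $\CC^{\leq0}$ is generated under colimits and extensions by a set $\mathcal{V}$ of vector bundles. Then:
\begin{enumerate}
\item $\varepsilon$ is $t$-exact and exhibits $\QCoh(\Fib(\CC))$ as the left completion of $\CC$;
\item $\Fib(\CC)\simeq[\Spec R/G]$ for a derived ring $R$ and a group $G=\prod_{V\in\mathcal{V}}\GL_{N_V}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Say that a derived algebra $A$ is \emph{trivializing} if $A\otimes V$ is a summand of a finite free $A$-module for every $V\in\mathcal{V}$. In that case the compact object $A$ generates $\CC_A^{\leq0}$ under colimits and extensions. By right completeness it generates $\CC_A$. So (T4) gives a $t$-exact equivalence $\CC_A\simeq\Mod_{\Gamma(A)}$.

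By Theorem \ref{thm:local} and Lemma \ref{lem:covers}, there is a trivializing cover $A_0$. For any derived algebra $A$, the cover $A\otimes A_0$ of $A$ is trivializing. By Lemma \ref{lem:killing}, it has a further cover which is affine. So every derived algebra has an affine cover. Applying this successively to latching objects yields a hypercover with affine terms. Now (1) follows from Proposition \ref{prop:criterion}.

For (2), given $V\in\mathcal{V}$, take $e_0,\dots,e_{N_V}$ as in Lemma \ref{lem:rank} and put
\[ V'=V\oplus\bigoplus_n(e_n\one)^{\oplus(N_V-n)}. \]
Then $\varepsilon(V')$ is locally free of rank $N_V$. The product $Y$ of the frame bundles of these sheaves is an fpqc $G$-torsor over $\Fib(\CC)$, so $\Fib(\CC)\simeq[Y/G]$. By Lemma \ref{lem:frames}, $Y=\Fib(\CC_A)$ for $A=\bigotimes_V\Fr_{N_V}(V')$. This algebra is trivializing, so $Y\simeq\Spec\Gamma(A)$.
\end{proof}

\subsection{Deligne's criterion}

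Let $k$ be a field. A \emph{symmetric tensor category} over $k$ is a rigid abelian $k$-linear symmetric monoidal $1$-category with $\End(\one)=k$. It is \emph{Tannakian} if it has an exact $k$-linear tensor functor to vector spaces over an extension of $k$. Such a functor is automatically faithful \cite[\S 2]{Del90}.

\begin{theorem}\label{thm:deligne}
Let $\CC$ be a compactly generated $\Theta$-category under $\Mod_k$, with the $t$-structure induced by a bounded $t$-structure on $\CC^\omega$. Suppose that the heart $\TT$ of the latter is a symmetric tensor category over $k$ for the monoidal structure of $\CC$. Suppose also that for $V\in\TT$, multiplication identifies $\Sym^mV$ with the coinvariants $(V^{\otimes m})_{\Sigma_m}$ formed in $\TT$. The following are equivalent:
\begin{enumerate}
\item there is a $t$-exact $\Theta$-functor $\CC\to\Mod_K$ under $\Mod_k$, for some field $K\supset k$;
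\item $\TT$ is Tannakian;
\item every $V\in\TT$ satisfies $\Lambda^mV=0$ for $m\gg0$.
\end{enumerate}
If they hold, then $\varepsilon$ restricts to an equivalence $\CC^\omega\simeq\Perf(\Fib(\CC))$.
\end{theorem}
\begin{proof}
Restriction to $\TT$ shows that (1) implies (2).

Assume (2), and let $\omega$ be a fiber functor on $\TT$. The object $\Lambda^mV[m]$ is the realization of the weight $m$ part of the bar construction on $\Sym V$, which is a simplicial object of $\TT$. So its cohomology objects are those of the associated bar complex. The functor $\omega$ carries this complex to the weight $m$ bar complex of the polynomial ring $\Sym\omega(V)$, which is exact for $m>\dim\omega(V)$. For such $m$, the object $\Lambda^mV$ has no cohomology. It is bounded by Corollary \ref{cor:koszul}, so it vanishes. This proves (3).

Assume (3). The objects of $\TT$ are then vector bundles, and they generate $\CC^{\leq0}$. Put $X=\Fib(\CC)$. By Theorem \ref{thm:rigid}, $\QCoh(X)^{\geq0}\simeq\CC^{\geq0}$, which is nonzero. So $X$ has a point over a nonzero animated ring, and hence a point $F\colon\CC\to\Mod_K$ over a field. By (T3), the composite $\Mod_k\to\CC\to\Mod_K$ makes $K$ an extension of $k$. By Lemma \ref{lem:basic}, $F$ sends $\TT$ to vector spaces in degree zero, so it is $t$-exact. This proves (1).

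For the last statement, $\varepsilon$ is an equivalence on bounded objects, so it is fully faithful on $\CC^\omega$. The proof of Proposition \ref{prop:criterion} provides a map $\Spec B^0\to X$ along which pullback is $t$-exact and conservative. The ring $B^0$ is discrete because $\one$ lies in the heart. Hence every perfect complex on $X$ is bounded, and so has the form $\varepsilon(P)$ with $P$ bounded.

Each $H^iP$ is an object of $\Ind\TT$ with finite-dimensional image under $F$. The objects of $\TT$ have finite length, since $F$ is exact and faithful on $\TT$. So $H^iP$ is the filtered union of its subobjects in $\TT$. Their dimensions are bounded, so this union stabilizes. Thus $H^iP\in\TT$ for all $i$, and $P$ is compact.
\end{proof}

\end{document}
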